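# A short proof of the differential Bertini theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitag's differential Bertini theorem determines when a generic differential hypersurface section of a differential variety is nonempty, computes its Kolchin polynomial, and shows that it is geometrically irreducible. We give a short proof, for any number of derivations and any order and degree, using transcendence degrees, localization and tensor products. The Kolchin polynomial comes from reading off one leading coefficient. Geometric irreducibility comes from solving the equation of the hypersurface for a coefficient, twice.

## 1. The theorem

Let $K$ be a field of characteristic zero with commuting derivations $\Delta=\{\delta_1,\dots,\delta_m\}$, $m\ge1$. Let $\Theta$ be the free commutative monoid on $\Delta$. Write $\nu(t)$ for the number of $\theta\in\Theta$ of order at most $t$, so that $\nu(t)=\binom{t+m}{m}$ for $t\ge0$ and $\nu(t)=0$ for $t<0$. The $\Delta$-ideal generated by $S$ is written $[S]$.

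Let $V\subseteq\mathbb A^n$ be a $\Delta$-variety, irreducible over $K$, with prime ideal $\mathfrak p\subset K\{y\}=K\{y_1,\dots,y_n\}$. Put
$$A=K\{y\}/\mathfrak p=K\{b\},\qquad L=\operatorname{Frac}A,\qquad L_t=K(\theta b_i:\operatorname{ord}\theta\le t,\ 1\le i\le n),$$
where $b$ is the image of $y$ and $L_{-1}=K$. Let $\varphi_{\mathfrak p}(t)=\operatorname{trdeg}(L_t/K)$. For large $t$ this function agrees with the *Kolchin polynomial* $\omega_V$, and
$$\omega_V(t)=(\dim V)\,t^m/m!+O(t^{m-1}),$$
where $\dim V$ is the differential transcendence degree of $L/K$ [K, Ch. II, §12, Theorem 6].

The variety $V$ is *geometrically irreducible* if its ideal over every $\Delta$-field extension $K'$ of $K$ is prime. In characteristic zero $K'\otimes_KA$ is reduced, so this says that $K'\otimes_KA$ is a domain for every such $K'$.

Fix $h\ge0$ and $r\ge1$. The *generic hypersurface* $H$ of order $h$ and degree $r$ is the zero set of
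$$f=u_0+\sum_{i=1}^N u_iM_i .$$
Here $M_1,\dots,M_N$ are all the $\Delta$-monomials $\ne1$ in $y$ of order $\le h$ and degree $\le r$, and $u_0,\dots,u_N$ are $\Delta$-indeterminates over $K$. Put
$$F=K\langle u_0,\dots,u_N\rangle,\qquad \mathfrak q=[\mathfrak p,f]\subseteq F\{y\}.$$
Then $V\cap H$ is the zero set of $\mathfrak q$.

**Theorem.**

**(a)** *If $\dim V=0$, then $\mathfrak q$ is the unit ideal, so $V\cap H=\emptyset$.*

**(b)** *If $\dim V>0$, then $\mathfrak q$ is prime and $\varphi_{\mathfrak q}(t)=\varphi_{\mathfrak p}(t)-\nu(t-h)$ for every $t\ge0$. Hence $V\cap H$ is nonempty, irreducible over $F$, of dimension $\dim V-1$, and*
$$\omega_{V\cap H}(t)=\omega_V(t)-\binom{t+m-h}{m}.$$

**(c)** *Let $V$ be geometrically irreducible with $\dim V>0$. Assume that $h\ge1$ or $\omega_V(t)\ne\binom{t+m}{m}$. Then $\mathfrak q$ generates a prime ideal over every $\Delta$-field extension of $F$. In particular, $V\cap H$ is geometrically irreducible.*

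This is the main theorem of Freitag [F, Theorem 1.5; in detail, Theorems 3.7, 4.5 and 4.6]. The case excluded in (c) is that of an algebraic curve cut by a hypersurface of order zero (see §4). The exclusion is missing from the wording of [F, Theorem 1.5], but it is made in the abstract, the introduction and Theorem 4.5 of that paper. It is necessary: take $V=\mathbb A^1$ and $f=u_0+u_1y+u_2y^2$.

### Previous proofs

Gao, Li and Yuan proved the generic intersection theorem, that is, (a) and (b) for large $t$, in the case of one derivation [GLY, Theorems 3.6 and 3.13].

Freitag [F] extended it to several derivations, using differential specializations, Lascar rank and prolongation sequences. He proved geometric irreducibility by comparing Kolchin polynomials of types on a two-point incidence variety. That argument uses Kolchin's lying-over theorem and a lemma of Sit, with separate computations for $h=0$ and $h>0$.

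Li [L, Theorem 3.2] gave a simpler, purely algebraic proof of the generic intersection theorem, valid also for quasi-generic hypersurfaces. It uses reduction and a specialization lemma, and it finds generators of the truncated ideals $\mathfrak q\cap F[\theta y:\operatorname{ord}\theta\le t]$ for large $t$. Li's theorem does not address geometric irreducibility.

The simplest complete proof known to me is therefore Li's argument followed by [F, §4].

### What is new

The contribution is the proof, which replaces both of the long steps above.

* The Kolchin polynomial is computed without finding equations for the prolongations of $V\cap H$. One independence statement (Lemma 3) gives both nonemptiness and the formula, and gives the formula for every $t$.
* Geometric irreducibility is proved without comparing components or their ranks. One element vanishing on the diagonal is a non-zero-divisor. Once it is inverted, the lemma that proves primality (Lemma 1) applies a second time.

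Several ideas are borrowed. Solving for $u_0$ is classical [HP] and is used in [GLY, F, L]. Lemma 2 is a small part of Kolchin's theory of orderly rankings, reproved here. Lemma 3 takes the place of the specialization arguments in [GLY, F, L]. Considering two points on one hypersurface is Freitag's strategy, and also appears in work on the classical Bertini theorem, for example [PS].

Beyond the facts recalled with the definitions, we use two facts about fields of characteristic zero.

**(D)** If an element $z$ of a $\Delta$-field is algebraic over a subfield $k$, and $\delta\in\Delta$, then $\delta z$ is algebraic over $k(\delta k)$. To see this, differentiate the minimal equation of $z$.

**(R)** If $F$ is algebraically closed in a field $E$, then $F'\otimes_FE$ is a domain for every field extension $F'$ of $F$ [B, Ch. V, §17].

The classical Bertini theorem is not used in the proof.

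## 2. Three lemmas

**Lemma 1.** *Let $k$ be a $\Delta$-field, let $D$ be a $\Delta$-$k$-algebra that is a domain, and let $a_1,\dots,a_s\in D$. Let $v_0,\dots,v_s$ be $\Delta$-indeterminates, and put*
$$w=-\sum_{i=1}^s v_ia_i\in D\{v_1,\dots,v_s\},\qquad C=\bigl(k\langle v_0,\dots,v_s\rangle\otimes_kD\bigr)/[v_0-w].$$
*If $w$ is $\Delta$-algebraic over $k\langle v_1,\dots,v_s\rangle$, then $C=0$. Otherwise $C$ is a domain with the same fraction field as $D\{v_1,\dots,v_s\}$.*

*Proof.* The ring $C$ is obtained from the domain
$$D\{v_0,\dots,v_s\}/[v_0-w]=D\{v_1,\dots,v_s\}$$
by inverting the elements $p(w,v_1,\dots,v_s)$ for $0\ne p\in k\{v_0,\dots,v_s\}$. In the first case one of these elements is zero. In the second case none is. ∎

**Lemma 2.** *If $\dim V>0$, there is an index $j$ such that, for every $t\ge-1$, the elements $\theta b_j$ with $\operatorname{ord}\theta>t$ are algebraically independent over $L_t$.*

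*Proof.* Order the variables $v=\delta_1^{e_1}\cdots\delta_m^{e_m}y_i$ lexicographically by $(\operatorname{ord}v,i,e_1,\dots,e_m)$. Each $\delta\in\Delta$ preserves this order, and $v<\delta v$. Put $L_{<v}=K(v'(b):v'<v)$. Call $v$ *bound* if $v(b)$ is algebraic over $L_{<v}$, and *free* otherwise. Then $\varphi_{\mathfrak p}(t)$ is the number of free variables of order $\le t$.

The field $L_{<\delta v}$ contains $L_{<v}$ and $\delta L_{<v}$. So by (D), derivatives of bound variables are bound. If every $y_i$ had a bound derivative, we could take these derivatives to have a common order $s$. This would give
$$\varphi_{\mathfrak p}(t)\le n\bigl(\nu(t)-\nu(t-s)\bigr)=O(t^{m-1}),$$
contrary to $\dim V>0$. Hence for some $j$ all the $\theta y_j$ are free. The lemma follows, since $L_t\subseteq L_{<v}$ whenever $\operatorname{ord}v>t$. ∎

From now on, regard $u_1,\dots,u_N$ as $\Delta$-indeterminates over $L$, and put
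$$U=\{\theta u_i:\theta\in\Theta,\ 1\le i\le N\},\qquad E=L(U),\qquad g_i=M_i(b),\qquad w=-\sum_{i=1}^Nu_ig_i.$$
Since each $M_i$ has order at most $h$,
$$\theta w\in L_t(U)\quad\text{if }\operatorname{ord}\theta\le t-h. \tag{1}$$
The next lemma deals with the remaining derivatives of $w$.

**Lemma 3.** *If $\dim V>0$, then for every $t\ge-1$ the family $W_t=(\theta w:\operatorname{ord}\theta>t-h)$ is algebraically independent over $L_t(U)$.*

*Proof.* Take $j$ from Lemma 2, and number the monomials so that $M_1=\delta_1^hy_j$. Let $U'=U\setminus\{u_1\}$; the proper derivatives of $u_1$ remain in $U'$. By the Leibniz rule,
$$\theta w=u_1x_\theta+c_\theta,\qquad\text{where } x_\theta=-\theta\delta_1^hb_j\ \text{ and }\ c_\theta\in L[U'].$$
By Lemma 2, the $x_\theta$ with $\operatorname{ord}\theta>t-h$ are algebraically independent over $L_t$. They remain so over $k=L_t(U')$, because $U'$ consists of indeterminates over $L$.

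Suppose that $W_t$ is dependent over $L_t(U)=k(u_1)$. Clearing denominators gives a nonzero polynomial $G\in k[T,(Z_\theta)]$ with
$$G\bigl(u_1,(u_1x_\theta+c_\theta)\bigr)=0.$$
Let $e$ be the total degree of $G$, and let $G_e$ be its homogeneous part of degree $e$. The left side is a polynomial in the indeterminate $u_1$ over $L(U')$, and its coefficient of $u_1^e$ is $G_e(1,(x_\theta))$. So $G_e(1,(x_\theta))=0$. But $G_e(1,(Z_\theta))$ is a nonzero polynomial, since $G_e$ is nonzero and homogeneous. This contradicts the independence of the $x_\theta$. ∎

## 3. Proof of the theorem

Put
$$C=F\{y\}/\mathfrak q=(F\otimes_KA)/[u_0-w].$$
This is the ring of Lemma 1 with $k=K$, $D=A$ and $a_i=g_i$.

**Proof of (a).** By (1), the $\nu(t)$ elements $\theta w$ with $\operatorname{ord}\theta\le t$ lie in $L_{t+h}(U)$. This field has transcendence degree $\varphi_{\mathfrak p}(t+h)=O(t^{m-1})$ over $K(U)$. For large $t$ these elements are therefore algebraically dependent over $K(U)$. Lemma 1 gives $C=0$. ∎

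**Proof of (b).** Lemma 3 with $t=-1$ says that $w$ is $\Delta$-transcendental over $K(U)$. By Lemma 1, $C$ is a domain with fraction field $E$, in which $u_0=w$ and $y=b$. Thus $\mathfrak q$ is prime and $\varphi_{\mathfrak q}(t)=\operatorname{trdeg}(FL_t/F)$.

Let $F_t=K(U)(\theta w:\operatorname{ord}\theta\le t-h)$. This field has transcendence degree $\nu(t-h)$ over $K(U)$, and it lies in $L_t(U)$ by (1). Moreover,
$$F=F_t(W_t),\qquad FL_t=L_t(U)(W_t).$$
By Lemma 3, $W_t$ is a family of indeterminates over $L_t(U)$. Adjoining it to both $F_t$ and $L_t(U)$ does not change their relative transcendence degree. Hence
$$\varphi_{\mathfrak q}(t)=\operatorname{trdeg}\bigl(L_t(U)/F_t\bigr)=\varphi_{\mathfrak p}(t)-\nu(t-h).\qquad ∎$$

**Proof of (c).** We keep the inclusions $F\subseteq C\subseteq E$ from (b).

*Step 1: some $g_\ell$ is transcendental over $F$.* We first check that $\varphi_{\mathfrak p}(h)\ge2$. The element $b_j$ of Lemma 2 is $\Delta$-transcendental over $K$, so $\varphi_{\mathfrak p}(h)\ge\nu(h)$. The inequality $\varphi_{\mathfrak p}(h)\ge2$ can therefore fail only if $h=0$ and $L_0$ is algebraic over $K(b_j)$. In that case (D) shows inductively that $L_t$ is algebraic over $K(\theta b_j:\operatorname{ord}\theta\le t)$. Then $\omega_V(t)=\binom{t+m}{m}$, which is the excluded case.

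By (b), $\varphi_{\mathfrak q}(h)=\varphi_{\mathfrak p}(h)-1\ge1$. So some $\theta b_i$ with $\operatorname{ord}\theta\le h$ is transcendental over $F$. It equals $g_\ell$ for some $\ell$.

*Step 2: $R=E\otimes_FC$ is a domain.* Put
$$\varepsilon_i=1\otimes g_i-g_i\otimes1\in L\otimes_KA.$$
In $E$ we have $u_0=-\sum u_ig_i$, so over $E$ the polynomial $f$ becomes $\sum u_i(M_i-g_i)$. Therefore
$$R=(E\otimes_KA)\Big/\Bigl[\sum_{i=1}^Nu_i\varepsilon_i\Bigr].$$

The image of $\varepsilon_\ell$ is a non-zero-divisor in $R$. Indeed, $R\subseteq E\otimes_FE$, and $E\otimes_FE$ is a free module over $F(g_\ell)\otimes_FF(g_\ell)$. By Step 1 the last ring is a domain: it is a localization of a polynomial ring $F[X,X']$. In it, $\varepsilon_\ell=X'-X\ne0$.

Thus the nonzero ring $R$ embeds in $R[1/\varepsilon_\ell]$. Since $V$ is geometrically irreducible, $D=(L\otimes_KA)[1/\varepsilon_\ell]$ is a domain. Dividing the generator of the $\Delta$-ideal by the unit $\varepsilon_\ell$ gives
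$$R[1/\varepsilon_\ell]=\bigl(L\langle u_1,\dots,u_N\rangle\otimes_LD\bigr)\Big/\Bigl[u_\ell+\sum_{i\ne\ell}u_i\,\frac{\varepsilon_i}{\varepsilon_\ell}\Bigr].$$
This is again a ring as in Lemma 1, now with $k=L$ and with $u_\ell$ in the role of $v_0$. It is nonzero, so it is a domain. Hence its subring $R$ is a domain.

*Step 3: conclusion.* The ring $E\otimes_FE$ is a nonzero localization of $R$, hence a domain. Let $z\in E$ be algebraic over $F$. The subring $F(z)\otimes_FF(z)$ is a domain of finite dimension over $F$, hence a field. Its multiplication map to $F(z)$ is then injective, and comparing dimensions gives $z\in F$.

So $F$ is algebraically closed in $E$. By (R), for every $\Delta$-field extension $F'$ of $F$, the ring
$$F'\{y\}/\mathfrak qF'\{y\}=F'\otimes_FC\subseteq F'\otimes_FE$$
is a domain. ∎

## 4. Complements

Nothing in this section is used above.

### The excluded case

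Suppose that $\omega_V(t)=\binom{t+m}{m}$. Lemma 2 gives $\varphi_{\mathfrak p}(t)\ge\varphi_{\mathfrak p}(0)+\nu(t)-1$, so $\varphi_{\mathfrak p}(0)=1$. Thus the Zariski closure $X$ of $V$ is a curve.

An irreducible algebraic variety of dimension $d$ is irreducible as a $\Delta$-variety, with Kolchin polynomial $d\binom{t+m}{m}$ [K, Ch. IV, §17, Proposition 10]. A proper irreducible $\Delta$-subvariety has a strictly smaller Kolchin polynomial [K, Ch. III, §5, Proposition 2]. Hence $V=X$. So the case excluded in (c) is exactly that of an algebraic curve with $h=0$.

In that case $V\cap H$ classically consists of $r\deg V$ distinct points. It is geometrically irreducible precisely when $V$ is a line and $r=1$.

### Quasi-generic hypersurfaces

The same proof covers the generality of [L, Theorem 3.2], and adds geometric irreducibility to it.

**Proposition.** *Let $M_1,\dots,M_N\in K\{y\}$ be any $\Delta$-polynomials of order $\le h$. Suppose that, for each $j$, one of them lies in $K\{y_j\}\setminus K$ and has order exactly $h$. Then (a) and (b) hold for $f=u_0+\sum u_iM_i$. The conclusion of (c) holds if $V$ is geometrically irreducible, $\dim V>0$, and $\operatorname{trdeg}(K(g_1,\dots,g_N)/K)\ge2$.*

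*Proof.* Apart from the bound on their order, the form of the $M_i$ was used in only two places.

The first is Lemma 3, which needs the elements $x_\theta=-\theta g_1$ with $\operatorname{ord}\theta>t-h$ to be algebraically independent over $L_t$. With $j$ as in Lemma 2, take $M_1\in K\{y_j\}\setminus K$ of order $h$, and let $v$ be its highest variable. The highest variable of $\theta M_1$ is $\theta v$. Since $b_j$ is $\Delta$-transcendental over $K$, the element $\theta g_1$ is a nonconstant polynomial in $(\theta v)(b)$ over $L_{<\theta v}$. As $\theta v$ is free, $\theta g_1$ is transcendental over $L_{<\theta v}$. This field contains $L_t$ and every $\theta'g_1$ with $\theta'v<\theta v$, which gives the required independence.

The second is Step 1 of (c). Consider the $\Delta$-variety in $\mathbb A^N$ with generic point $g=(g_1,\dots,g_N)$. It has positive dimension, because $g_1$ is $\Delta$-transcendental over $K$. Apply part (b) of the Theorem to its generic hyperplane section, with $t=0$. The element $w$ and the field $F$ are unchanged, so
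$$\operatorname{trdeg}(F(g)/F)=\operatorname{trdeg}(K(g)/K)-1\ge1.$$
Hence some $g_\ell$ is transcendental over $F$, and Steps 2 and 3 apply as written. ∎

The transcendence degree condition cannot simply be dropped, even when $h\ge1$: take $V=\mathbb A^1$ and $f=u_0+u_1(\delta_1y)^2$.
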